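# A prediction criterion for the dynamical Tits alternative

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a topological criterion under which a group of homeomorphisms either preserves a probability measure or contains a ping-pong pair. In the second case, random pairs play ping-pong with exponentially high probability. The criterion holds for groups of local similarities of arbitrary compact metric spaces, for uniformly quasiconformal groups of compact doubling spaces, and for groups whose groupoid of germs is hyperbolic. This extends and strengthens Gilabert Vio's theorem on almost automorphisms of trees. We also show that the alternative fails for the Brin–Thompson groups $nV$ with $n\ge2$, for $\operatorname{Aut}(V_{d,k})$, and for the rational group. These results answer both questions posed in his paper.

## 1. Introduction

Throughout, $(X,d)$ is a nonempty compact metric space. Homeomorphisms $g_1,g_2$ of $X$ form a *ping-pong pair* if there are pairwise disjoint open sets $U_1,V_1,U_2,V_2$ with
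$$g_i(X\setminus U_i)\subseteq V_i\qquad(i=1,2).$$
Following [GV1], a group $G\le\operatorname{Homeo}(X)$ satisfies the *dynamical Tits alternative* if each of its subgroups preserves a probability measure or contains a ping-pong pair.

### Previous results

The alternative is known for:

- homeomorphisms of the circle (Margulis [Ma]) and of dendrites (Duchesne–Monod [DM]);
- Thompson's group $V$ (Hurtado–Militon [HM]);
- locally monotone homeomorphisms of compact subsets of $\mathbb R$ (Malicet–Militon [MM]);
- boundary actions of isometry groups of proper cocompact hyperbolic spaces (see [GV1]);
- the almost automorphism group $\operatorname{AAut}(\mathcal T)$ of any locally finite rooted tree, which is the main theorem of Gilabert Vio [GV1].

Alternatives for regular curves are due to Shi–Xu–Ye, Xu, and Shi–Wang–Yu; see [SWY] and the references there. Exponential genericity of ping-pong pairs is known for hyperbolic spaces [AS] and for the circle [GV2, Ch]. For conformal actions on manifolds, Deroin and Kleptsyn [DK] proved a dichotomy between invariant measures and local contraction.

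The paper [GV1] ends with two questions.

1. Does any of the following satisfy the alternative: the rational group $\mathcal R$, the higher-dimensional Brin–Thompson groups, or $\operatorname{Aut}(V_{d,k})$?
2. Does the alternative hold whenever the groupoid of germs is hyperbolic in the sense of Nekrashevych?

### New results

Let $S\subset\operatorname{Homeo}(X)$ be finite and symmetric. For a word $w=(s_1,\dots,s_n)\in S^n$, write $w|k$ for its prefix of length $k$. Put $w_k=s_k\cdots s_1$ and $w_0=\mathrm{id}$.

A *predictor* is any map $\pi:S^n\times\bigcup_{k\le n}S^k\to X$. For $u,v\in S^n$ and $x\in X$, we say that $\pi$ *$\varepsilon$-predicts $(x,v)$ from $u$* if
$$d\big(\pi(u,v|k),\,v_kx\big)\le\varepsilon\qquad(0\le k\le n).$$
Thus the predictor knows all of $u$, reads $v$ letter by letter, and does not know $x$.

**Definition.** Let $p_n(S,\varepsilon)$ be the least size of a family of predictors such that, for all $u,v\in S^n$ and $x\in X$, some member $\varepsilon$-predicts either $(x,v)$ from $u$ or $(x,u)$ from $v$. Put
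$$h(S)=\sup_{\varepsilon>0}\ \limsup_{n\to\infty}\frac1n\log p_n(S,\varepsilon).$$
A group $G\le\operatorname{Homeo}(X)$ is *predictable* if $h(S)=0$ for every finite symmetric $S\subset G$.

This property does not depend on the choice of a compatible metric.

**Theorem A.** *Every predictable group $G$ satisfies the dynamical Tits alternative. Moreover, let $\mu$ be a finitely supported symmetric probability measure on $G$ whose support preserves no probability measure on $X$. Then there are $C,\kappa>0$ such that, for every $\ell$, two independent elements with law $\mu^{*\ell}$ form a ping-pong pair with probability at least $1-Ce^{-\kappa\ell}$.*

For $K\geq 1$, call a homeomorphism $g$ *$K$-quasiconformal* if there is $r>0$ such that
$$d(x,y)\le d(x,z)\le r\quad\Longrightarrow\quad d(gx,gy)\le K\,d(gx,gz).\tag{1}$$
The scale $r$ may depend on $g$, but not on $x$.

The space $X$ is *doubling* if there are $C,D$ such that, for $0<\theta\le1$, every $E\subseteq X$ is covered by at most $C\theta^{-D}$ sets of diameter at most $\theta\operatorname{diam}E$. A *regular curve* is a continuum with a basis of open sets having finite boundary.

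**Theorem B.** *A group $G\le\operatorname{Homeo}(X)$ is predictable in each of the following cases.*

*(a) Every element of $G$ is $1$-quasiconformal. No assumption is made on $X$.*

*(b) $X$ is doubling and, for some $K$, every element of $G$ is $K$-quasiconformal. More generally, for doubling $X$ it suffices that, for each finite $S\subset G$, all products of at most $N$ elements of $S$ are $K_N$-quasiconformal with $\log K_N=o(N)$.*

*(c) The groupoid of germs of $G$ is hyperbolic.*

*(d) $X$ is a regular curve, or $X\subset\mathbb R$ and the elements of $G$ are locally monotone.*

Part (c) answers the second question positively. In case (d), we claim novelty only for the method and for the probabilistic conclusion beyond the circle. Here are three applications of (a) and (b).

- **Local similarities.** A homeomorphism that is locally a similarity satisfies (1) with $K=1$, by the Lebesgue number lemma. This includes $\operatorname{AAut}(\mathcal T)$ for every locally finite rooted tree. We recover the main theorem of [GV1] and add exponential genericity.

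- **Conformal maps of arbitrary compact sets.** Let $X\subset\mathbb R^k$ be compact. A homeomorphism of $X$ that extends locally to $C^1$ diffeomorphisms with conformal derivative along $X$ is $2$-quasiconformal. In particular, the locally biholomorphic homeomorphisms of any compact subset of $\mathbb C$ satisfy the alternative.

- **Groups with a finite nucleus** (compare [BBMZ]). Give $X=\Sigma^{\mathbb N}$, with $\Sigma$ finite, its usual ultrametric of diameter $1$. Let $\mathcal N$ be a finite set of continuous injections $X\to X$. Suppose that for every $g\in G$ and every sufficiently long word $w$, there are a word $w'$ and $q\in\mathcal N$ with $g(wx)=w'q(x)$ for all $x$. Taking for $w$ the longest common prefix of $x$ and $z$ gives (1), with
$$K^{-1}=\min\{d(qx',qz'):q\in\mathcal N,\ d(x',z')=1\}>0.$$

The first question has a negative answer for every group it lists. As usual, $\operatorname{Aut}(V_{d,k})$ acts as the normalizer of $V_{d,k}$ in the homeomorphism group of its Cantor set [BCMNO].

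**Theorem C.**

*(a) For all $n,r\ge2$, the group $nV$ has an $(r+1)$-generated subgroup $H$ that preserves no probability measure, although every $r$-generated subgroup of $H$ has a fixed point.*

*(b) For all $d\ge2$ and $k\ge1$, there are three involutions in $\operatorname{Aut}(V_{d,k})$ generating a group with no invariant probability measure and no ping-pong pair. These involutions are given by finite transducers.*

*Consequently $nV$ for $n\ge2$, $\operatorname{Aut}(V_{d,k})$, and $\mathcal R$ all fail the dynamical Tits alternative.*

Theorem C concerns the alternative as defined in [GV1]. We do not decide whether these groups satisfy the weaker version, which asks only for a nonabelian free subgroup in place of a ping-pong pair.

**Sources of ideas.** Random walks are used to find ping-pong pairs in [MM], by a different argument. The cocycle in Section 2 is a continuous version of the Ponzi schemes of [BW], and the sets $U(w)$ imitate Ford's isometric discs. Combining predictors with a martingale bound is standard in online learning [RST]. Section 5 is modelled on Nekrashevych's hyperbolic metrics [N2]. Section 7 uses the encoding of tapes in $2V$ from [BB] and the marker method of [He].

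## 2. Proof of Theorem A

If a subgroup of $G$ has no invariant probability measure, then by weak-$*$ compactness some finite symmetric subset of it has none. It therefore suffices to prove the probabilistic statement. Let $S=\operatorname{supp}\mu$. All random words have independent letters with law $\mu$.

### Step 1: a cocycle with positive drift

Consider the subspace of $C(X,\mathbb R)$ consisting of the functions
$$\sum_{s\in S}\mu(s)(f_s\circ s-f_s),\qquad f_s\in C(X,\mathbb R).$$
Suppose it missed the open cone of strictly positive functions. Hahn–Banach would then give a nonzero positive functional vanishing on it, hence an $S$-invariant probability measure. So we can choose the $f_s$ to make the displayed function at least $1$ everywhere.

Put $c(s,x)=f_s(sx)-f_{s^{-1}}(x)$. By this definition and the symmetry of $\mu$,
$$c(s^{-1},sx)=-c(s,x),\qquad \sum_{s\in S}\mu(s)c(s,x)\ge1.\tag{2}$$
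Let $L=\max|c|$. For a word $w=(s_1,\dots,s_n)$, define
$$c(w,x)=\sum_{k=1}^n c(s_k,w_{k-1}x),\qquad \bar w=(s_n^{-1},\dots,s_1^{-1}).$$
By (2),
$$c(\bar w,w_nx)=-c(w,x).\tag{3}$$
For $w\in S^n$, define the open set
$$U(w)=\{x\in X:c(w,x)<n/4\}.$$

### Step 2: independent words give disjoint sets

We claim that, for large $n$ and independent random $u,v\in S^n$,
$$\mathbb P\big(U(u)\cap U(v)\ne\emptyset\big)\le2e^{-n/(64L^2)}.\tag{4}$$

Choose $\varepsilon>0$ such that $d(x,y)\le\varepsilon$ implies $|c(s,x)-c(s,y)|\le1/4$ for all $s\in S$. For large $n$, there is a family $\Pi$ as in the definition of $p_n(S,\varepsilon)$ with $|\Pi|\le e^{n/(64L^2)}$.

Write $v=(t_1,\dots,t_n)$. For $\pi\in\Pi$, put
$$\Xi_\pi(u,v)=\sum_{k=1}^n c\big(t_k,\pi(u,v|(k-1))\big).$$
By (2), the $k$th summand has conditional expectation at least $1$ given $u,t_1,\dots,t_{k-1}$. It differs from that expectation by at most $2L$. Azuma's inequality gives
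$$\mathbb P\big(\Xi_\pi(u,v)\le n/2\big)\le\exp\Big(-\frac{(n/2)^2}{2n(2L)^2}\Big)=e^{-n/(32L^2)}.$$
Hence, outside an event of probability at most $2e^{-n/(64L^2)}$, both $\Xi_\pi(u,v)$ and $\Xi_\pi(v,u)$ exceed $n/2$ for every $\pi\in\Pi$.

Suppose this holds, and let $x\in X$ be arbitrary. If some $\pi\in\Pi$ predicts $(x,v)$ from $u$, then
$$c(v,x)\ge\Xi_\pi(u,v)-n/4>n/4,$$
so $x\notin U(v)$. Otherwise some $\pi\in\Pi$ predicts $(x,u)$ from $v$, and likewise $x\notin U(u)$. This proves (4).

### Step 3: ping-pong

Let $w\in S^\ell$, and suppose that $n=\lfloor\ell/2\rfloor>4L$. Let $a$ consist of the first $n$ letters of $w$, let $b$ consist of the last $n$, and let $a'$ consist of the $n$ letters immediately before $b$. Thus $a'=a$ when $\ell$ is even. We show that
$$U(\overline{a'})\cap U(b)=\emptyset\quad\Longrightarrow\quad w_\ell\big(X\setminus U(a)\big)\subseteq U(\bar b).\tag{5}$$

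Take $x\notin U(a)$ and put $y=w_{\ell-n}x$. By (3),
$$c(\overline{a'},y)\le-c(a,x)+2L\le-n/4+2L<n/4.$$
So $y\in U(\overline{a'})$, and therefore $y\notin U(b)$. Applying (3) again gives $c(\bar b,w_\ell x)\le-n/4$. This proves (5).

Now let $w,\tilde w\in S^\ell$ be independent random words, and define $\tilde a,\tilde b$ from $\tilde w$ in the same way. The elements $w_\ell,\tilde w_\ell$ form a ping-pong pair provided that:

- the hypothesis of (5) holds for both words;
- the four sets $U(a),U(\bar b),U(\tilde a),U(\bar{\tilde b})$ are pairwise disjoint.

These are eight disjointness conditions. Since $\mu$ is symmetric, each concerns two independent words with law $\mu^{\otimes n}$. By (4), for large $n$ they all hold with probability at least $1-16e^{-n/(64L^2)}$. Enlarging $C$ handles the remaining values of $\ell$. ∎

## 3. Two lemmas on prediction

Write $S^{[N]}\subset\operatorname{Homeo}(X)$ for the set of products of at most $N$ elements of $S$.

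**Lemma 1.** $h(S)\le h(S^{[N]})/N$. *In particular, $G$ is predictable if $h(T)$ is bounded over all finite symmetric $T\subset G$.*

*Proof.* Put $T=S^{[N]}$. Given $\varepsilon$, choose $\delta$ such that the elements of $T$ send points at distance at most $\delta$ to points at distance at most $\varepsilon$.

Cut $u\in S^n$ into blocks of length $N$, the last possibly shorter. Multiplying within blocks gives a word $u^\flat\in T^{\lceil n/N\rceil}$. A predictor $\pi$ for $T$ yields one for $S$ by
$$\pi'(u,v|k)=v_k\,v_{jN}^{-1}\,\pi(u^\flat,v^\flat|j),\qquad j=\lfloor k/N\rfloor.$$
The right side depends only on $u$ and $v|k$. If $\pi$ $\delta$-predicts $(x,v^\flat)$ from $u^\flat$, then $\pi'$ $\varepsilon$-predicts $(x,v)$ from $u$. Hence $p_n(S,\varepsilon)\le p_{\lceil n/N\rceil}(T,\delta)$. ∎

Given $u,v\in T^m$ and $x\in X$, put $x_{-k}=u_kx$ and $x_k=v_kx$. This is a *trajectory*
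$$x_{i+1}=t_ix_i\qquad(-m\le i<m).$$
Its letters $t_{-m},\dots,t_{m-1}$ are those of $\bar u$ followed by those of $v$. Exchanging $u$ and $v$ reverses time.

**Lemma 2.** *Let $Z\subset X$ be finite. Suppose that for every trajectory $(x_i)_{|i|\le m}$ there is a trajectory $(y_i)$ with the same letters such that $d(x_i,y_i)\le\delta$ for all $i$, and $y_j\in Z$ for some $j$. Then $p_m(T,\delta)\le(m+1)|Z|$.*

*Proof.* Use the predictors $\pi(u,v|k)=v_ku_i^{-1}z$ for $0\le i\le m$ and $z\in Z$. If $j\le0$, one of them predicts $(x,v)$ from $u$. If $j\ge0$, one of them predicts $(x,u)$ from $v$. ∎

## 4. Quasiconformal groups: Theorem B(a) and (b)

For a compact set $E$ and $x\in E$, put $\operatorname{rad}_xE=\max_{y\in E}d(x,y)$.

**Proposition 3.** *Let $T$ be a finite symmetric set of $K$-quasiconformal homeomorphisms. Suppose every nonempty compact $E\subseteq X$ is a union of nonempty compact sets $E[1],\dots,E[M]$, repetitions allowed, such that*
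$$K\operatorname{rad}_xE[i]\le\operatorname{rad}_xE\qquad\text{for all }i\text{ and all }x\in E[i].\tag{6}$$
*Then $h(T)\le2\log M$.*

*Proof.* Fix such a decomposition for every $E$, and call the sets $E[i]$ its *pieces*. Choose $r$ so that (1) holds for all elements of $T$. Let $\delta>0$ be small enough that $d(x,y)\le\delta$ implies $d(tx,ty)\le r$ for all $t\in T$. Fix a finite cover $\mathcal C$ of $X$ by nonempty compact sets of diameter at most $\delta$.

Consider a trajectory $(x_i)_{|i|\le m}$. The radius of a set indexed by $i$ is always measured from $x_i$.

We track the trajectory forwards by sets $E_i\ni x_i$ of radius at most $\delta$. Start with $E_{-m}\in\mathcal C$. Given $E_i$, let $E'_{i+1}$ be a piece of $t_iE_i$ containing $x_{i+1}$.

- If $\operatorname{rad}E'_{i+1}\le\delta$, put $E_{i+1}=E'_{i+1}$.
- Otherwise choose $E_{i+1}\in\mathcal C$ containing $x_{i+1}$, and call $i+1$ a *forward reset*.

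Track the trajectory backwards by the same rule. This gives $F_m\in\mathcal C$, pieces $F'_i$ of $t_i^{-1}F_{i+1}$, sets $F_i\ni x_i$ of radius at most $\delta$, and *backward resets*. Note that $\operatorname{rad}F'_i\le r$.

*Claim: there is no backward reset $i$ and forward reset $j$ with $i<j$.*

Otherwise take such a pair with $j-i$ minimal. No reset of either kind lies strictly between them. Initially,
$$\operatorname{rad}E_i\le\delta<\operatorname{rad}F'_i.$$
Suppose that $i\le k<j$ and $\operatorname{rad}E_k\le\operatorname{rad}F'_k$. Apply (1) to $t_k$ at $x_k$, with $y\in E_k$ and with $z$ a farthest point of $F'_k$. Since $t_kz\in F_{k+1}$, we get
$$\operatorname{rad}_{x_{k+1}}(t_kE_k)\le K\operatorname{rad}F_{k+1}.$$
By (6), $\operatorname{rad}E'_{k+1}\le\operatorname{rad}F_{k+1}$. If $k+1<j$, there is no reset at $k+1$, so this reads $\operatorname{rad}E_{k+1}\le\operatorname{rad}F'_{k+1}$ and the induction continues. At $k+1=j$ it gives $\operatorname{rad}E'_j\le\delta$, a contradiction. The claim follows.

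Thus either there is no forward reset at a positive time, or there is no backward reset at a negative time.

In the first case, let $j\le0$ be the last forward reset, or $j=-m$ if there is none. Record $j$, the set $E_j\in\mathcal C$, and the indices of the pieces chosen after time $j$. There are at most $(m+1)|\mathcal C|M^{2m}$ possible records.

Each record defines a predictor. Start with the recorded set at time $j$, alternately apply the next letter and take the recorded piece, and output a chosen point of the set reached at time $k$. For $k\ge0$ this uses only $u$ and $v|k$. For the record of our trajectory, the output lies in $E_k$, hence within $\delta$ of $v_kx$.

In the second case, the same family predicts $(x,u)$ from $v$. Therefore $p_m(T,\delta)\le(m+1)|\mathcal C|M^{2m}$ for all small $\delta$. ∎

In case (a), take $K=M=1$ and $E[1]=E$. Then $h(T)=0$.

In case (b), take $T=S^{[N]}$. By doubling, each compact $E$ splits into $M\le C(2K_N)^D$ compact pieces of diameter at most $\operatorname{diam}E/(2K_N)$. These satisfy (6), since $\operatorname{diam}E\le2\operatorname{rad}_xE$. Lemma 1 gives
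$$h(S)\le\frac2N\log\big(C(2K_N)^D\big)\longrightarrow0.$$
This proves (a) and (b). ∎

**Sharpness.** The condition $\log K_N=o(N)$ cannot be relaxed to $O(N)$. Indeed, $2V$ acts by bi-Lipschitz maps on a doubling space and fails the alternative by Theorem C.

Doubling cannot be dropped either, for any $K>1$. Take a finitely generated nonamenable group $\Gamma$ without nonabelian free subgroups [Ol]. The orbit closure of a colouring given by a paradoxical decomposition is a subshift with no invariant probability measure. Give it the ultrametric
$$d(x,y)=\big(1+\min\{|\gamma|:x_\gamma\ne y_\gamma\}\big)^{-1}.$$
For each $g\in\Gamma$, the ratio $d(gx,gy)/d(x,y)$ tends uniformly to $1$ as $d(x,y)\to0$. So every element is $K$-quasiconformal for every $K>1$.

## 5. Hyperbolic groupoids: Theorem B(c)

Write $[g,x]$ for the germ of $g\in G$ at $x$. We use the following parts of Nekrashevych's definition [N1, Definition 3.1.1]. Unit spaces are metrizable by the conventions of [N1].

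**(H1)** The groupoid of germs is Hausdorff.

**(H2)** There are a compact set $Y\subseteq X$ whose interior meets every orbit, and a compact set $Q$ of germs with source and target in $Y$. Every compact set of germs with source and target in $Y$ has bounded word length in $Q\cup Q^{-1}$.

**(H3)** For some compatible metric on a neighbourhood of $Y$ and some $\lambda<1$, every element of $Q$ is a germ of a $\lambda$-contraction.

**(H4)** The Cayley graphs are uniformly Gromov hyperbolic. The graph at $x$ has as vertices the germs with source $x$ and target in $Y$, with directed edges $\gamma\to q^{-1}\gamma$ for $q\in Q$. Every vertex starts an infinite directed path. These paths are uniform quasigeodesics and, in each graph, converge to a single boundary point.

Right multiplication by $[g,x]$ identifies the directed graph at $gx$ with the one at $x$. Thus (H4) holds for all $x\in X$ once it holds on $Y$.

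In this section $B(y,r)$, for $y\in Y$, denotes a ball for the metric of (H3). By compactness of $Y$, the $d$-diameters of these balls tend uniformly to $0$ with $r$.

By (H1), the set where two elements of $G$ have the same germ is closed as well as open. Consequently:

> $(*)$ For each finite subset of $G$ there is $r>0$ such that two of its elements with the same germ at a point agree on the $r$-neighbourhood of that point.

### Step 1: expanding maps at each point

By compactness of $Q$, there are a finite $R_1\subset G$ and $\varepsilon_0>0$ such that every germ in $Q$ has the form $[f,y]$, where $f\in R_1$ is a $\lambda$-contraction on $B(y,\varepsilon_0)$.

For each $x\in X$, choose $\rho^x_0\in G$ with $\rho_0^xx\in Y$. By compactness of $X$, these can be chosen from a fixed finite set. Choose an infinite directed path from $[\rho_0^x,x]$, and represent its steps by inverses of elements of $R_1$ as above. Let $\rho_n^x\in G$ be the resulting product at the first moment when the path is at distance $n$ from its start. Put $y_n^x=\rho_n^xx\in Y$.

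These elements have the following properties.

**(i)** A finite set $R\subset G$ contains all $\rho_0^x$ and all $\rho^x_{n+1}(\rho^x_n)^{-1}$.

**(ii)** For $r\le\varepsilon_0$, the map $\rho_n^x(\rho^x_{n+1})^{-1}$ sends $B(y^x_{n+1},r)$ into $B(y^x_n,\lambda r)$.

**(iii)** There is a finite set $A\subset G$ with the following property. For every $g\in G$ there is $n_1$, and for every $x$ there is an integer $b=b(g,x)$ with $|b|\le n_1$, such that for each $n\ge n_1$,
$$[\rho^{gx}_{n+b}\,g,\,x]=[a_n\rho^x_n,\,x]\quad\text{for some }a_n\in A.$$

To check these, we use two standard facts about hyperbolic graphs [GH]. First, by stability of quasigeodesics, $[\rho_n^x,x]$ is uniformly close to the $n$th vertex of a geodesic ray with the same start and endpoint as the directed path. So the number of steps between $\rho_n^x$ and $\rho_{n+1}^x$ is positive and uniformly bounded. This gives (i) and (ii).

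Second, two asymptotic geodesic rays, after a shift of parameter, eventually stay within a distance depending only on the hyperbolicity constant. The shift and the waiting time are bounded in terms of that constant and the distance between the starting points.

Apply this to the rays starting at $[\rho_0^x,x]$ and $[\rho_0^{gx}g,x]$. These vertices differ by a germ of an element of $RgR^{-1}$ with source and target in $Y$. Such germs form a compact set, so by (H2) the distance between the two vertices is bounded independently of $x$. Finally, germs of bounded word length are germs of elements of a fixed finite subset of $G$. This gives (iii).

### Step 2: cells

By $(*)$, choose $0<\varepsilon\le\varepsilon_0$ such that two elements of $RA\cup AR$ with the same germ at $y\in Y$ agree on $B(y,\varepsilon)$. Define
$$C_n(x)=(\rho_n^x)^{-1}B(y_n^x,\varepsilon).$$
By (ii),
$$\rho_n^x\,C_{n+k}(x)\subseteq B(y_n^x,\lambda^k\varepsilon).\tag{7}$$
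The sets $C_n(x)$ therefore decrease with $n$, and their diameters tend to $0$ uniformly in $x$.

Let $Y'\subseteq Y$ be a finite set meeting every $B(y,\varepsilon)$ with $y\in Y$. Let $Z_n$ consist of the points $\rho^{-1}y'$, where $y'\in Y'$ and $\rho$ is a product of $n+1$ elements of $R$. Then
$$Z_n\text{ meets every }C_n(x),\qquad |Z_n|\le|Y'|\,|R|^{n+1}.\tag{8}$$

By compactness, choose an integer $k_0\geq0$ such that
$$aB(y,\lambda^{k_0}\varepsilon)\subseteq B(ay,\varepsilon)\qquad\text{whenever }a\in A\cup A^{-1}\text{ and }y,ay\in Y.$$

*Claim: for every $g\in G$ there is $n_0$ such that, for all $x$ and all $n\ge n_0$, with $b=b(g,x)$,*
$$gC_n(x)\subseteq C_{n+b-k_0}(gx),\qquad g^{-1}C_n(gx)\subseteq C_{n-b-k_0}(x).\tag{9}$$

Consider the identities
$$\rho^{gx}_{k+b}\,g=a_k\rho^x_k,\tag{$I_k$}$$
which hold near $x$ for $k\ge n_1$. As $x$ varies, only finitely many group elements occur in $(I_{n_1})$. By $(*)$, there is $n_2\ge n_1$, independent of $x$, such that $(I_{n_1})$ holds on $C_{n_2}(x)$.

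Fix $n\ge n_2$. Suppose that $(I_k)$ holds on $C_n(x)$, where $n_1\le k<n$. Write
$$\rho^x_{k+1}=f\rho_k^x,\qquad\rho^{gx}_{k+b+1}=f'\rho^{gx}_{k+b},\qquad f,f'\in R.$$
By (iii), $f'a_k$ and $a_{k+1}f$ have the same germ at $y_k^x$. Hence they agree on $B(y^x_k,\varepsilon)$, which contains $\rho_k^xC_n(x)$. So $(I_{k+1})$ holds on $C_n(x)$. By induction, $(I_n)$ holds on $C_n(x)$.

Combining $(I_n)$ with (7) and the choice of $k_0$ gives
$$gC_{n+k_0}(x)\subseteq C_{n+b}(gx).$$
Conversely, let $z'\in C_{n+b+k_0}(gx)$. By (7) and the choice of $k_0$, the point
$$z=(\rho_n^x)^{-1}a_n^{-1}\rho^{gx}_{n+b}z'$$
lies in $C_n(x)$. Then $(I_n)$ gives $gz=z'$. Reindexing proves (9), with $n_0=n_2+n_1+k_0$.

### Step 3: prediction

Fix a finite symmetric $T\subset G$ and $\delta>0$. Choose $n_0$ so that (9) holds for all elements of $T$, and so that all cells $C_{n_0}(x)$ have diameter at most $\delta$.

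Given a trajectory $(x_i)_{|i|\le m}$, define integers $\beta_i$ by
$$\beta_0=0,\qquad\beta_{i+1}-\beta_i=b(t_i,x_i).$$
Choose $j$ minimizing $\beta_j$, and put $n=n_0+2mk_0$. Pick $y_j\in Z_n\cap C_n(x_j)$ and extend it to a trajectory $(y_i)$ with the same letters. Induction on $|i-j|$ using (9) gives
$$y_i\in C_{n+\beta_i-\beta_j-k_0|i-j|}(x_i)\subseteq C_{n_0}(x_i).$$
Lemma 2 and (8) now give $h(T)\le2k_0\log|R|$. This bound does not depend on $T$, so $G$ is predictable by Lemma 1. ∎

## 6. Curves and subsets of the line: Theorem B(d)

Fix $T$ and a small $\delta>0$. In both cases we apply Lemma 2 with a finite set $Z$ independent of $m$. Write a trajectory as $x_i=g_ix$, where $g_{-k}=u_k$ and $g_k=v_k$. Put $Z^*=\bigcup_{|i|\le m}g_i^{-1}Z$. It suffices to find $y\in Z^*$ with $d(g_ix,g_iy)\le\delta$ for all $i$.

**Regular curves.** Cover $X$ by finitely many open sets of diameter at most $\delta$ with finite boundary. Let $Z$ be a nonempty finite set containing these boundaries. Every connected set missing $Z$ has diameter at most $\delta$.

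If $x\in Z^*$, take $y=x$. Otherwise let $W$ be the component of $x$ in $X\setminus Z^*$. Regular curves are connected and locally connected, so $W$ has a boundary point $y\in Z^*$. Each $g_iW$ is connected and misses $Z$. Hence $d(g_ix,g_iy)\le\delta$.

**Subsets of $\mathbb R$.** A *segment* is a set $[a,b]\cap X$ with $a,b\in X$. For small $\delta$, each $t\in T$ maps every segment of diameter at most $\delta$ onto the segment between the images of its endpoints. Indeed, local monotonicity of $t$ gives one inclusion, and that of $t^{-1}$ gives the other.

Let $Z$ consist of the minima and maxima of the nonempty sets $X\cap[k\delta,(k+1)\delta]$, $k\in\mathbb Z$. A segment that meets $Z$ at most in one of its endpoints has diameter at most $\delta$.

Let $y$ be the least point of $Z^*$ with $y\ge x$. It exists because $\max X\in Z$. Put $I=[x,y]\cap X$. Each $g_iI$ meets $Z$ at most in $g_iy$. By induction on $|i|$, the set $g_iI$ is the segment with endpoints $g_ix,g_iy$, and has diameter at most $\delta$. ∎

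## 7. Counterexamples: Theorem C

We exclude invariant measures in both constructions by the following observation.

**Lemma 4.** *Let $(g_s)_{s\in S}$ be a finite family of homeomorphisms, and let $P_s,B_s$ be Borel sets with $g_sP_s\subseteq B_s$. Suppose the $B_s$ are pairwise disjoint, the $P_s$ cover $X$, and each point of $B=\bigcup_s B_s$ lies in at least two of the $P_s$. Then the $g_s$ preserve no common probability measure.*

*Proof.* An invariant probability measure $\nu$ would satisfy $1+\nu(B)\le\sum_s\nu(P_s)\le\nu(B)$. ∎

### 7.1. Brin–Thompson groups

It suffices to treat $2V$, since we can act trivially on any additional coordinates. The group $2V$ consists of the homeomorphisms of $(\{0,1\}^{\mathbb N})^2$ that are locally prefix replacements in each coordinate. A complete binary prefix code identifies $\Sigma^{\mathbb N}$ with $\{0,1\}^{\mathbb N}$ for any finite $\Sigma$ with $|\Sigma|\geq 2$. So we may use prefix replacements over any such alphabet.

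**Construction.** Let $S$ consist of a basis of the free group $F_{r+1}$ and its inverses, and write $\bar s=s^{-1}$. Let $Q=\{1,\dots,2r\}$. Let $A$ be the set of maps
$$a:Q\times S\to(\{-1,0,1\}\times Q)\cup\{*\}$$
such that, for every $q$, there is $s$ with $a(q,s)=*$. Put
$$\Sigma=A\sqcup Q\sqcup\{b_s:s\in S\},\qquad X=\Sigma^{\mathbb N}\times\Sigma^{\mathbb N}.$$
For $x\in X$, let $b_sx$ be obtained by prefixing $b_s$ to the first coordinate. For $q\in Q$ and a tape $t\in\Sigma^{\mathbb Z}$, write
$$\langle q,t\rangle=(q\,t_0t_1\cdots,\ t_{-1}t_{-2}\cdots).$$

Let $D_s$ be the clopen set of points $\langle q,t\rangle$ such that, for some $(j,q')$,
$$t_0,t_j\in A,\qquad t_0(q,s)=(j,q'),\qquad t_j(q',\bar s)=(-j,q).$$
On $D_s$, put $\phi_s\langle q,t\rangle=\langle q',\sigma^jt\rangle$, where $(\sigma t)_i=t_{i+1}$. This map is locally a prefix replacement. It is a bijection $D_s\to D_{\bar s}$ with inverse $\phi_{\bar s}$.

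Put $P_s=X\setminus(D_s\cup b_{\bar s}X)$, and define $g_s$ by the following table.

| Domain | Rule | Image |
|---|---|---|
| $D_s$ | $x\mapsto\phi_sx$ | $D_{\bar s}$ |
| $P_s$ | $x\mapsto b_sx$ | $b_sP_s$ |
| $b_{\bar s}P_{\bar s}$ | $b_{\bar s}x\mapsto x$ | $P_{\bar s}$ |
| $b_{\bar s}D_{\bar s}$ | $b_{\bar s}x\mapsto b_s\phi_{\bar s}x$ | $b_sD_s$ |
| $b_{\bar s}b_sX$ | $b_{\bar s}b_sx\mapsto b_sb_{\bar s}x$ | $b_sb_{\bar s}X$ |

Both outer columns are clopen partitions of $X$. Thus $g_s\in2V$ and $g_{\bar s}=g_s^{-1}$. Let $H=\langle g_s:s\in S\rangle$.

**No invariant measure.** By the definition of $A$, no point lies in all the $D_s$. Hence every point outside $\bigcup_sb_sX$ lies in some $P_s$. A point of $b_{s'}X$ lies in every $P_s$ with $\bar s\ne s'$. Lemma 4 applies with $B_s=b_sX$.

**Fixed points.** Take $r$ elements of $H$, not all trivial. Write each as $g_{s_l}\cdots g_{s_1}$ with $s_1\cdots s_l$ reduced. Let $\Delta$ be the Stallings graph [St] of the subgroup of $F_{r+1}$ generated by these $r$ reduced words. It is a finite connected $S$-labelled graph with base vertex $o$, and has the following properties:

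- reversing an edge inverts its label;
- at most one edge with a given label leaves each vertex;
- its first Betti number is at most $r$;
- every vertex other than $o$ has degree at least $2$;
- each of our words labels a closed path at $o$.

We have $\sum_v(\deg v-2)\le2r-2$. Only the term for $o$ can be negative, and it is at least $-1$. So every degree is at most $2r+1<|S|$.

Take a breadth-first spanning tree rooted at $o$. Each leaf other than $o$ is an endpoint of one of the at most $r$ edges outside the tree. There are thus at most $2r$ such leaves. It follows that every sphere about $o$ has at most $2r$ vertices.

We can therefore choose an injection $v\mapsto(i(v),q(v))\in\mathbb Z\times Q$, where $i(v)$ is the distance from $o$ to $v$. For each edge $v\to v'$ labelled $s$, set
$$t_{i(v)}(q(v),s)=\big(i(v')-i(v),\,q(v')\big).$$
Set all remaining values to $*$. The degree bound ensures that this defines a tape $t\in A^{\mathbb Z}$.

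Put $x_v=\langle q(v),\sigma^{i(v)}t\rangle$. For every edge $v\to v'$ labelled $s$, we have $x_v\in D_s$ and $g_sx_v=x_{v'}$. Hence all $r$ chosen elements fix $x_o$. This proves Theorem C(a).

A common fixed point of a ping-pong pair would lie in both $U_1\cup V_1$ and $U_2\cup V_2$, which is impossible. So $H$ contains no ping-pong pair. ∎

### 7.2. Automorphisms of Higman–Thompson groups

Let $\Gamma=\mathbb Z/2*\mathbb Z/2*\mathbb Z/2$, with generators indexed by $S=\{1,2,3\}$. The boundary $\partial\Gamma$ of its Cayley tree consists of the infinite words over $S$ with no two consecutive letters equal. Let $\mathcal L$ be the space of unordered pairs of distinct points of $\partial\Gamma$, that is, of unoriented lines in the tree.

**Lemma 5.** *Suppose $\Gamma$ acts on $X$ and there is a continuous equivariant map $\mathcal L\to X$. Then no two elements of $\Gamma$ act as a ping-pong pair on $X$.*

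*Proof.* Suppose $\gamma_1,\gamma_2$ do, and pull the four open sets back to $\mathcal L$. Each $\gamma_i$ has infinite order, so it has attracting and repelling points $\gamma_i^\pm\in\partial\Gamma$. Its axis $\{\gamma_i^-,\gamma_i^+\}$ is a fixed point in $\mathcal L$, and therefore lies in $U_i\cup V_i$.

Suppose the axis lies in $U_i$. For every $\eta\ne\gamma_i^-$, the lines $\gamma_i^n\{\gamma_i^-,\eta\}$ converge to the axis. Since $\gamma_i^{-1}U_i\subseteq U_i$, it follows that $\{\gamma_i^-,\eta\}\in U_i$. Similarly, if the axis lies in $V_i$, then every line with endpoint $\gamma_i^+$ lies in $V_i$.

In either case, there is $\xi_i\in\partial\Gamma$ such that all lines with endpoint $\xi_i$ lie in $U_i\cup V_i$. Some line has both $\xi_1$ and $\xi_2$ among its endpoints. This contradicts disjointness. ∎

**Construction.** Let $\mathfrak C=\{0,\dots,d-1\}^{\mathbb N}$, with shift $\sigma$. For $a\in\mathbb F_2^3$, define the *codeword*
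$$[a]=1\,1\,0\,a_1\,0\,a_2\,0\,a_3\,0.$$
Each codeword ends in $0$ and contains $11$ only at its start. So distinct occurrences of codewords in a sequence never overlap.

Let $A=\{a\in\mathbb F_2^3:a_1+a_2+a_3=0\}$. For $s\in S$, let $e_s\in A$ have coordinate $s$ equal to $0$ and its other two coordinates equal to $1$. Let $b_s$ be the codeword of the $s$th unit vector, which is not in $A$.

Define $\phi_s:\mathfrak C\to\mathfrak C$ by the following simultaneous replacements:

> Whenever $[a]$ is immediately followed by $[a']$, with $a,a'\in A$, replace that occurrence of $[a]$ by $[a+a'_se_s]$.

This preserves the positions of all codewords, whether their vectors lie in $A$, and their $s$th coordinates. Hence $\phi_s$ is a continuous involution. It is given by a bounded local rule, and so by a finite transducer. Since codewords have length $9$, the rule looks at most $8$ letters to the left. Thus
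$$\sigma^8\phi_s\sigma^j=\sigma^{8+j}\phi_s\qquad(j\ge0).\tag{10}$$

Let $D_s$ be the set of sequences beginning with some $[a]$, where $a\in A$ and $a_s=1$. Put $P_s=\mathfrak C\setminus(D_s\cup b_s\mathfrak C)$. Let $\tau_s\in V_{d,1}$ exchange $x$ and $b_sx$ for each $x\in P_s$, and fix all other points.

The map $\phi_s$ preserves $D_s$ and $P_s$, and satisfies $\phi_s(b_sx)=b_s\phi_s(x)$. So it commutes with $\tau_s$. Consequently $g_s=\tau_s\phi_s$ is an involution given by a finite transducer, and
$$g_sP_s=b_sP_s,\qquad g_s=\phi_s\ \text{ on }D_s.$$
The three involutions $g_s$ define an action of $\Gamma$ on $\mathfrak C$.

**The action normalizes $V_{d,k}$.** Let these maps act on $\{1,\dots,k\}\times\mathfrak C$ through the second coordinate, and let $\mathrm{pr}$ be the projection to $\mathfrak C$. A homeomorphism $f$ belongs to $V_{d,k}$ exactly when, near each point,
$$\sigma^i\,\mathrm{pr}\,f=\sigma^j\,\mathrm{pr}$$
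for some constants $i,j\geq0$. In that case (10) gives, locally,
$$\sigma^{8+i}\,\mathrm{pr}\,\phi_sf\phi_s=\sigma^8\phi_s\sigma^j\phi_s\,\mathrm{pr}=\sigma^{8+j}\,\mathrm{pr}.$$
So $\phi_s$, and hence $g_s$, normalizes $V_{d,k}$. Invariant measures project to $\mathfrak C$, and ping-pong pairs restrict to each copy of $\mathfrak C$. It remains to exclude both on $\mathfrak C$.

**No invariant measure.** Since $(1,1,1)\notin A$, no point lies in all three $D_s$. A point of $b_{s'}\mathfrak C$ lies in both sets $P_s$ with $s\ne s'$. Lemma 4 applies with $B_s=b_s\mathfrak C$.

**No ping-pong pair.** We construct the map required by Lemma 5. Let $\mathcal L_0\subset\mathcal L$ be the open set of lines through the identity vertex. Write such a line as
$$\ell=\{s_0s_1s_2\cdots,\ s_{-1}s_{-2}\cdots\},\qquad s_n\ne s_{n+1}\quad(n\in\mathbb Z).$$
Put $\epsilon_n=0$ if $s_{n-1}=s_{n+1}$, and $\epsilon_n=1$ otherwise. Define $y_n(i)\in\mathbb F_2$ for $n\in\mathbb Z$ and $i\ge0$ by
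$$y_n(0)=1,\qquad y_n(i+1)=y_{n-1}(i)+y_{n+1}(i)+\epsilon_ny_n(i).\tag{11}$$
Let $a(i)$ be the unique vector of $A$ whose coordinates $s_{-1}$ and $s_0$ are $y_{-1}(i)$ and $y_0(i)$, respectively. Set
$$\Psi(\ell)=[a(0)]\,[a(1)]\,[a(2)]\cdots.$$
Exchanging the two ends of $\ell$ replaces $n$ by $-1-n$ and leaves every $a(i)$ unchanged. So $\Psi$ is well defined on $\mathcal L_0$. It is continuous because each $a(i)$ depends on only finitely many $s_n$.

We claim that
$$\Psi(s\ell)=g_s\Psi(\ell)\qquad\text{for }s\in\{s_{-1},s_0\}.\tag{12}$$
By symmetry, take $s=s_0$. Since $y_0(0)=1$, we have $\Psi(\ell)\in D_s$. Thus $g_s$ replaces each $a(i)$ by
$$a'(i)=a(i)+y_0(i+1)e_s.$$
Coordinate $s_0$ of $a'(i)$ is $y_0(i)$. Coordinate $s_1$ of $a(i)$ is $y_{-1}(i)+\epsilon_0y_0(i)$, because the three coordinates sum to zero. By (11), coordinate $s_1$ of $a'(i)$ is therefore $y_1(i)$. The line $s\ell$ corresponds to the shifted sequence $(s_{n+1})_{n\in\mathbb Z}$, so the $a'(i)$ are exactly the vectors defining $\Psi(s\ell)$. This proves (12).

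For an arbitrary line $\ell$, choose a vertex $\gamma$ on it and put
$$\Psi(\ell)=\gamma\,\Psi(\gamma^{-1}\ell).$$
By (12), adjacent vertices of $\ell$ give the same value, so the choice of $\gamma$ does not matter. The resulting map $\Psi:\mathcal L\to\mathfrak C$ is equivariant, and it is continuous on each of the open sets $\gamma\mathcal L_0$. Lemma 5 completes the proof of Theorem C(b). Taking $k=1$ gives the assertion for $\mathcal R$. ∎
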